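\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\RR{\mathcal R}
\def\DD{\mathcal D}
\def\TT{\mathcal T}
\def\rot{\textnormal{rot}}

\title{Sharp denominator bounds in Thompson-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calegari proved that a piecewise linear circle homeomorphism of height $m$, with rational data and slopes powers of $n$, has a periodic point of period at most $m\cdot n^m$. We find the exact maximum of the period for every $n$ and every number of roots and carets in a diagram for the map. In Thompson's group $T$ it is a Fibonacci number. We deduce that the period is at most $m\cdot\mu_n^{m/(n-1)}$, where $\mu_n<n$ is an explicit quadratic irrational, and we show that the exponential rate of this bound is asymptotically sharp as $n\to\infty$. We also determine, up to a factor depending only on $n$, the least height at which each rotation number occurs.
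\end{abstract}

\maketitle

\section{Introduction}

Ghys and Sergiescu \cite{GS} discovered that all rotation numbers in Thompson's group $T$ are rational. Liousse \cite{Liousse} and Calegari \cite{Calegari} proved the same for a larger class of maps. Fix an integer $n\ge2$, and let $\TT_n$ be the group of orientation-preserving piecewise linear homeomorphisms of $S^1=\R/\Z$ which preserve the rationals, have rational break points, and have slopes which are powers of $n$. The group $T$ consists of the elements of $\TT_2$ which preserve the dyadic rationals and break only there. If $\rot(t)=p/q$ in lowest terms, then $t$ has periodic points, and all of them have least period $q$. We call $q$ the \emph{period} of $t$.

Calegari's proof is quantitative. The partition of $S^1$ into the $m$ intervals $[i/m,(i+1)/m)$ is \emph{Markov} for $t$ if it can be cut into blocks, on each of which $t$ either expands one interval affinely onto $n^k$ consecutive intervals, or contracts $n^k$ consecutive intervals affinely onto one. Here $k\ge0$ may depend on the block. Every $t\in\TT_n$ has such a partition, and the least possible $m$ is the \emph{height} of $t$. Theorem A$'$ of \cite{Calegari} bounds the period by $m\cdot n^m$. Calegari gave examples with period quadratic in $m$ and asked whether a polynomial bound holds.

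Bishop, Bodart, Issini and Perego \cite[\S6.2]{BBIP} recently showed that it does not. They also proved that the largest finite order of an element of $T$ grows exponentially with word length, in the coarse sense which disregards the base of the exponential. Our aim is to find the actual size of the period.

\medskip

All intervals will be half-open, of the form $[a,b)$. The \emph{children} of an interval are its $n$ equal parts. A \emph{diagram} for a homeomorphism $t$, with $r$ \emph{roots} and $N$ \emph{carets}, consists of a partition $\RR$ of $S^1$ into $r$ intervals (the roots) and two partitions $\DD^-,\DD^+$ such that
\begin{itemize}
\item each of $\DD^\pm$ is obtained from $\RR$ by $N$ times replacing an interval with its children;
\item $t$ maps each interval of $\DD^-$ affinely onto an interval of $\DD^+$.
\end{itemize}
Each of $\DD^\pm$ has $r+(n-1)N$ intervals, called \emph{leaves}. For $n=2$ and $\RR=\{[0,1)\}$ these are the usual tree pair diagrams of $T$. An element of height $m$ has a diagram with $m$ roots and fewer than $m$ carets, and Calegari's argument bounds the period by $r\cdot n^N$.

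Our main theorem gives the exact maximum. Define
$$g_{-1}=g_0=1,\qquad g_{j+1}=(n-1)g_j+g_{j-1}.$$

\begin{thmA}
If $t$ has a diagram with $r$ roots and $N$ carets, then its period is at most
$$g_N\quad\text{if } r=1,\qquad\qquad (r-1)g_N+g_{N-1}\quad\text{if } r\ge2.$$
For all $n\ge2$, $r\ge1$ and $N\ge0$, equality holds for some element of $\TT_n$ of finite order.
\end{thmA}

In particular, the largest period of an element of $T$ having a tree pair diagram with $\ell$ leaves is the Fibonacci number $F_{\ell+1}$, where $F_1=F_2=1$. This is also the largest finite order of such an element.

\medskip

Now let $P_n(m)$ be the largest period of an element of $\TT_n$ of height at most $m$. Let $\mu_n$ be the positive root of $x^2=(n-1)x+1$. Then $n-1<\mu_n<n$, and $\mu_2$ is the golden ratio $\phi$.

\begin{thmB}\mbox{}
\begin{enumerate}
\item For all $n$ and $m$,
$$\mu_n^{\lfloor m/(2n+4)\rfloor}\le P_n(m)\le m\cdot\mu_n^{m/(n-1)}.$$
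\item There is $c>0$ such that $c\,\phi^{m/4}\le P_2(m)\le m\,\phi^m$ for all $m$.
\item For every $\epsilon>0$, all sufficiently large $n$, and all $m$ sufficiently large in terms of $n$ and $\epsilon$,
$$n^{(1-\epsilon)m/n}\le P_n(m)\le n^{(1+\epsilon)m/n}.$$
\end{enumerate}
\end{thmB}

So the exponent $m$ in Calegari's bound can be divided by $n-1$, and for large $n$ this is asymptotically the right exponent. We do not determine the exact exponential growth rate of $P_n(m)$ for a fixed $n$; see Question~\ref{rate}.

\medskip

The same methods describe which rotation numbers occur. Represent a rational rotation number by $p/q\in(0,1]$, expand it as a continued fraction $[0;a_1,\dots,a_\nu]$, and put $\sigma(p/q)=a_1+\dots+a_\nu$. The two expansions of a rational give the same sum.

\begin{thmC}\mbox{}
\begin{enumerate}
\item If $t$ has a diagram with $\ell$ leaves, then $\sigma(\rot(t))\le\ell$.
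\item The rotation numbers of the elements of $T$ having a tree pair diagram with at most $\ell$ leaves are exactly the $p/q$ with $\sigma(p/q)\le\ell$.
\item The least height of an element of $\TT_n$ with rotation number $p/q$ lies between $\frac12\sigma(p/q)$ and $56n\,\sigma(p/q)$.
\end{enumerate}
\end{thmC}

The upper bounds on periods and on $\sigma$ are proved in \S\ref{sinks} and \S\ref{bounds}. They rest on Calegari's procedure of splitting sinks, versions of which also appear in \cite{BM}, \cite{DL} and \cite{BBIP}. Calegari points out that his estimate ignores the embedding of his train track in a torus. The new ingredient, Lemma~\ref{two}, uses this embedding in the form of the cyclic order on $S^1$.

The examples are in \S\ref{examples}. They are modelled on the standard words of Sturmian combinatorics \cite[Chapter 2]{Lothaire}. The idea of passing from a torsion element to an auxiliary one of controlled height is used in \cite[\S6.2]{BBIP}.

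\section{Sinks}\label{sinks}

Throughout this section $t$ is a homeomorphism with a diagram, and $q$ is its period. We allow $q=\infty$ if $\rot(t)$ is irrational, although the argument will exclude this.

The plan is to subdivide roots, removing one caret at each step, for as long as there are fewer than $q$ roots. One step can multiply the number of roots by almost $n$. We will see that two consecutive steps constrain each other.

For roots $I,I'$ write $I\to I'$ if $I\in\DD^-$ and $t(I)=I'$. In that case $I'\in\DD^+$. A \emph{chain} of length $h\ge1$ is a sequence of roots $I_1\to\dots\to I_h$. It is a \emph{sink} if $I_1\notin\DD^+$ and $I_h\notin\DD^-$. Each root has at most one successor and at most one predecessor, and a sink cannot be extended in either direction. So the roots in a sink are distinct, and any chain which meets a sink is contained in it.

To \emph{split} the sink, we replace $I_1,\dots,I_h$ by their children in $\RR$, we replace $I_1,\dots,I_{h-1}$ by their children in $\DD^-$, and we replace $I_2,\dots,I_h$ by their children in $\DD^+$. The result is a diagram for $t$ with $(n-1)h$ more roots and one caret fewer. The new roots form $n$ disjoint chains of length $h$, one for each position of a child in its parent.

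\begin{lemma}\label{exists}
A diagram with $s<q$ roots has a sink. If $O$ is a periodic orbit, the sink can be chosen so that each of its roots contains at least $q/s$ points of $O$.
\end{lemma}

\begin{proof}
If a root $I$ belongs to $\DD^-$, then $t(I)$ is a leaf, and so lies in a root. Call the passage from $I$ to this root a forward step. Repeated forward steps must reach a root outside $\DD^-$. Otherwise some $t^k$ with $1\le k\le s$ would map a root affinely into itself, and would fix a point of its closure, contrary to $s<q$. Likewise, backward steps, defined using $t^{-1}$ and $\DD^+$, must reach a root outside $\DD^+$.

Start at any root and step backward to a root outside $\DD^+$. From there, step forward to a root outside $\DD^-$. Let $I_1$ be the last root of this forward sequence which is outside $\DD^+$. Every later root is a leaf of $\DD^+$ containing the image of the preceding one, so it equals that image. Hence the part of the sequence starting at $I_1$ is a sink.

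No step decreases the number of points of $O$ in the current root, and we may start at a root containing at least $q/s$ of them.
\end{proof}

\begin{lemma}\label{two}
Suppose that splitting a sink of length $h$ produces a diagram with $s<q$ roots. Then every sink of the new diagram has length at most $s-h$.
\end{lemma}

\begin{proof}
Let $I_1\to\dots\to I_h$ be the old sink and $J_1\to\dots\to J_k$ a new one. If one of the $n$ chains of children is disjoint from the new sink, then $k\le s-h$. So assume that the new sink contains all of them. The first two children of $I_1$ are then $J_a$ and $J_b$ for some $a,b$. They begin disjoint chains of length $h$, so $|b-a|\ge h$.

Let $\Delta$ be the set of differences $j-i$ such that $J_j$ is the right neighbor of $J_i$ on the circle. Then $b-a\in\Delta$, and $0\notin\Delta$ since $s\ge2$. As $t$ is an orientation-preserving homeomorphism, if $c\in\Delta$ then $J_{i+c}$ is the right neighbor of $J_i$ whenever both indices lie in $[1,k]$. Looking at the right neighbors of $J_1$ and $J_k$, we see that $\Delta$ has at most one positive element and at most one negative element.

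Suppose that $\Delta=\{b-a\}$. Then exactly $|b-a|$ of the $J_i$ have their right neighbor outside the sink. These neighbors are distinct roots, so $s\ge k+|b-a|\ge k+h$, as required.

The other possibility is $\Delta=\{c,-c'\}$ with $c,c'>0$. Then $(k-c)+(k-c')$ of the $J_i$ have their right neighbor in the sink, and the remaining $c+c'-k$ have it outside. Hence $s\ge c+c'$. Now $t^c$ takes the left endpoint of $J_1$ to its right endpoint. Moreover $t^{c'}$ takes that point to the right endpoint of $J_{1+c'}$, which is the left endpoint of $J_1$. So $t^{c+c'}$ has a fixed point and $q\le c+c'\le s$, a contradiction.
\end{proof}

\section{Bounding denominators}\label{bounds}

Begin with a diagram with $s_0=r$ roots and $N$ carets. As long as the current number $s_k$ of roots is less than $q$, choose a sink by Lemma~\ref{exists} and split it. If its length is $h_{k+1}$, then
\begin{equation}\label{step}
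s_{k+1}=s_k+(n-1)h_{k+1}.
\end{equation}
A diagram without carets has no sink. So the process stops after $\kappa\le N$ steps, and $q\le s_\kappa$. In particular $q$ is finite.

\begin{proof}[Proof of the bound in Theorem A]
Let $G_N$ be the asserted bound. The sequence $G_k$ is increasing, and
$$G_0=r,\qquad G_1=r+(n-1)\max(r-1,1),\qquad G_{k+1}=(n-1)G_k+G_{k-1}.$$
It suffices to show that $s_k\le G_k$ for $k\le\kappa$.

Suppose that $\kappa\ge1$, so that $r<q$. We claim that $h_1\le\max(r-1,1)$. If not, then $r\ge2$ and the first sink $I_1\to\dots\to I_r$ contains every root. Taking complements gives $t(I_r)=I_1$. Then $t^r$ fixes the left endpoint of $I_1$, contrary to $r<q$. Thus $s_1\le G_1$.

For $1\le k<\kappa$, Lemma~\ref{two} gives $h_{k+1}\le s_k-h_k$. Using \eqref{step} twice,
$$s_{k+1}\le s_k+(n-1)s_k-(n-1)h_k=(n-1)s_k+s_{k-1}.$$
The bound follows by induction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem B]
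Take the $m$ intervals of a Markov partition as roots. Form $\DD^-$ by dividing into $n^k$ equal parts each interval which is expanded by a factor $n^k$. Form $\DD^+$ in the same way from the images of the contractions. This is a diagram, and $(n-1)N=\sum(n^k-1)$, the sum being over the expansions.

If $N=0$, the period is at most $m$. Otherwise some block has slope less than $1$, so the images of the blocks of slope greater than $1$ cover at most $m-1$ intervals. Therefore
\begin{equation}\label{carets}
(n-1)N\le m-2.
\end{equation}
Write $\mu=\mu_n$. By induction $g_N\le(n/\mu)\mu^N$. Also
$$(n/\mu)^{n-1}\le\Bigl(1+\frac1{n-1}\Bigr)^{n-1}\le n\le\mu^2.$$
By Theorem A and \eqref{carets}, the period is at most $m\,g_N\le m\,\mu^{m/(n-1)}$. This is the upper bound in (1), and it implies those in (2) and (3).
\end{proof}

For Theorem C we recall some notation for continued fractions. Let $0<p<q$ be coprime, with $p/q=[0;a_1,\dots,a_\nu]$ and $a_\nu\ge2$. Put
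$$q_{-1}=0,\quad q_0=1,\quad q_j=a_jq_{j-1}+q_{j-2},$$
$$d_{-1}=q,\quad d_0=p,\quad d_j=d_{j-2}-a_jd_{j-1}.$$
The $d_j$ are the remainders in Euclid's algorithm. They decrease strictly to $d_{\nu-1}=1$ and $d_\nu=0$, and $q_\nu=q$. By induction,
\begin{equation}\label{cf}
q_jp\equiv(-1)^jd_j\pmod q,\qquad q=q_jd_{j-1}+q_{j-1}d_j.
\end{equation}

\begin{proof}[Proof of Theorem C(1) and the lower bound in C(3)]
We may assume that $q\ge2$. Put $H(1)=1$, and for $s\ge2$ let $H(s)$ be the largest $q_j$ which is less than $s$. The function $H$ is nondecreasing. Define $Q_1=1$ and $Q_{i+1}=Q_i+H(Q_i)$. This strictly increasing sequence begins with the numbers
$$cq_j+q_{j-1}\qquad(0\le j<\nu,\ \ 1\le c\le a_{j+1})$$
in order. Hence $Q_\sigma=q$, where $\sigma=\sigma(p/q)$.

Fix a periodic orbit $O$, and identify it in cyclic order with $\Z/q\Z$, so that $t$ acts by adding $p$. Run the splitting process, always choosing a sink as in the second part of Lemma~\ref{exists}. We claim that $h_{k+1}\le H(s_k)$.

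This is clear if $s_k=1$. Otherwise $q_j<s_k\le q_{j+1}$ for some $j<\nu$. We have $q/s_k>d_j$: this follows from \eqref{cf} if $j+1<\nu$, and from $s_k<q$ if $j+1=\nu$. So the first root $I_1$ of the sink contains more than $d_j$ consecutive points of $O$. By \eqref{cf}, $t^{q_j}(I_1)$ meets $I_1$. The roots of a sink are disjoint, so $h_{k+1}\le q_j=H(s_k)$, as claimed.

It follows from \eqref{step} that $s_k\le Q_i$ implies $s_{k+1}\le Q_{i+n-1}$. Since $s_0=r\le Q_r$, we obtain
$$Q_\sigma=q\le s_\kappa\le Q_{r+(n-1)N}=Q_\ell,$$
and so $\sigma\le\ell$. By \eqref{carets}, an element of height $m$ has a diagram with at most $2m$ leaves, so $m\ge\sigma/2$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Words and moves}
A \emph{tree} is a finite ordered rooted tree in which each vertex has $n$ children or none. Vertices without children are \emph{tips}. The \emph{trivial} tree is a single tip. A \emph{word} $W$ is a finite sequence of trees. Its \emph{length} $|W|$ is the number of trees, and its \emph{weight} $\|W\|$ is the total number of tips.

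If $|W|=n^k$, let $[W]$ be the tree obtained by attaching the trees of $W$, in order, to the tips of the complete tree of depth $k$. Replacing $W$ by $[W]$ is a \emph{contraction}, and the inverse operation is an \emph{expansion}. An expansion is \emph{elementary} if $k=1$. A \emph{move} $w\to w'$ performs any number of expansions and contractions simultaneously on disjoint subwords. Moves are reversible, and doing nothing is a move. The \emph{cost} of a sequence of moves $w_0\to\dots\to w_L$ is $|w_0|+\dots+|w_{L-1}|$.

Let $C=XY$ be a word of length $m$ and weight $q$, and let $p=\|X\|$. Use the trees of $C$ to subdivide the $m$ equal intervals of $S^1$. This gives $q$ intervals, one for each tip. Let $t$ map each of them affinely onto the one $p$ places to its right. Then $t\in\TT_n$ has finite order and $\rot(t)=p/q$. Two facts follow directly from the definitions.
\begin{enumerate}
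\item[(a)] If $XY$ and $YX$ can be turned into the same word by $N$ elementary expansions each, then $t$ has a diagram with $m$ roots and $N$ carets.
\item[(b)] If $XY\to YX$ is a move, then the partition into $m$ equal intervals is Markov for $t$.
\end{enumerate}
In case (b) we say that the \emph{shift by $p$ is a move} of the cyclic word $C$.

\subsection{Few carets}
Let $A_{-1}$ and $A_0$ be trivial, and put
$$A_{j+1}=[A_j^{\,n-1}A_{j-1}].$$
Then $\|A_j\|=g_j\ge\mu_n^j$, and consecutive $g_j$ are coprime.

\begin{example}[Equality in Theorem A]
Expanding $A_{j+1}$ gives
\begin{equation}\label{swap}
A_jA_{j+1}\to A_j^{\,n-1}\,A_jA_{j-1},\qquad A_{j+1}A_j\to A_j^{\,n-1}\,A_{j-1}A_j.
\end{equation}
By induction, $A_NA_{N-1}$ and $A_{N-1}A_N$ become equal after $N$ elementary expansions each. For $r\ge2$, apply (a) with $X=A_N$ and $Y=A_N^{\,r-2}A_{N-1}$. We obtain a map with $r$ roots, $N$ carets and period $(r-1)g_N+g_{N-1}$.

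For $r=1$ and $N\ge1$, regard the example with $n$ roots and $N-1$ carets as having one root and $N$ carets. Its period is $(n-1)g_{N-1}+g_{N-2}=g_N$. For $r=1$ and $N=0$, take the identity. This completes the proof of Theorem A.
\end{example}

For coprime positive integers $u,v$, let $e(u,v)$ be the number of steps needed to reach $(1,1)$ by repeatedly subtracting the smaller entry from the larger. For $0<p<q$ coprime, $e(p,q-p)=\sigma(p/q)-2$.

\begin{example}[Theorem C(2)]
Let $n=2$. For coprime $u,v$ there are trees $U,V$ of weights $u,v$ such that $UV$ and $VU$ become equal after $e(u,v)$ elementary expansions each. Indeed, this holds for two trivial trees. It passes from $(U,V)$ to $(U,[UV])$, since $U[UV]$ and $[UV]U$ expand to $U\,UV$ and $U\,VU$, and it is symmetric in $U,V$.

Take $(u,v)=(p,q-p)$ and apply (a). Regarding the two roots as the children of $[0,1)$, we obtain an element of $T$ with rotation number $p/q$ and $\sigma(p/q)$ leaves. The identity handles $p/q=1$. Together with C(1), this proves C(2).
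\end{example}

\subsection{Small height}
To control the height, we lay out the stages of a sequence of moves side by side on the circle.

\begin{lemma}\label{close}
Let $U,V$ be nonempty words of coprime weights. If a sequence of $L\ge1$ moves of cost $c$ leads from $UV$ to $VU$, then some element of $\TT_n$ has a Markov partition into $c+|V|$ intervals and period at least $\|UV\|$.
\end{lemma}

\begin{proof}
Let the sequence be $w_0\to\dots\to w_L$. Put $X=w_0=UV$ and $Y=w_1\cdots w_{L-1}V$. Since $w_LV=VUV=Vw_0$, there is a move
$$XY=w_0\cdots w_{L-1}V\to w_1\cdots w_LV=YX.$$
By (b) we obtain a map with rotation number $\|UV\|/(L\|UV\|+\|V\|)$, and this fraction is in lowest terms.
\end{proof}

Iterating \eqref{swap} leaves a longer and longer prefix, which makes the cost quadratic in $j$. We avoid this by contracting the prefix as we go.

\begin{example}[The lower bound in Theorem B(1)]
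Fix $k\ge1$. Put $Z_k=A_k$ and $Z_{j-1}=[Z_jA_{j-1}^{\,n-1}]$. For $1\le j\le k$, consider the words
$$X_j=Z_jA_{j-1}^{\,n-1}\,A_{j-1}A_{j-2},\qquad Y_j=Z_jA_{j-1}^{\,n-1}\,A_{j-2}A_{j-1}$$
of length $n+2$. For $j\ge2$, contract the first $n$ trees and expand the remaining copy of $A_{j-1}$. This gives moves $X_j\to Y_{j-1}$ and $Y_j\to X_{j-1}$. Moreover $X_1=Y_1$.

Let $U=A_kA_{k-1}$ and $V=A_k$. By \eqref{swap} there are moves $UV\to X_k$ and $VU\to Y_k$. So $UV$ is joined to $VU$ at cost $3+(2k-1)(n+2)$. Lemma~\ref{close} gives an element of height at most $k(2n+4)$ and period at least $g_k\ge\mu_n^k$.
\end{example}

\begin{example}[The lower bound in Theorem B(2)]
For $n=2$ we can also use $A_j=[A_{j-2}A_{j-3}A_{j-3}A_{j-4}]$, valid for $j\ge3$. Let $k\ge12$ be a multiple of $4$. For $j=k,k-4,\dots,12$ define
\begin{align*}
X_j&=Z_jA_{j-3}A_{j-4}A_{j-4}\,A_{j-5},\\
Y_j&=Z_jA_{j-3}A_{j-4}A_{j-4}\,A_{j-7}A_{j-8}A_{j-9}A_{j-10}A_{j-11}A_{j-11}A_{j-12},
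\end{align*}
where now $Z_k=A_k$ and $Z_{j-4}=[Z_jA_{j-3}A_{j-4}A_{j-4}]$.

For $j\ge16$ there are moves $X_j\to X_{j-4}$ and $Y_j\to Y_{j-4}$. Both contract the first four trees and expand the last tree into four. The second also contracts $A_{j-9}A_{j-10}$ and expands the second $A_{j-11}$ into two. At the start we have $A_kA_{k-1}\to X_k$ and
\begin{align*}
A_{k-1}A_k&\to A_{k-1}A_{k-2}A_{k-3}A_{k-3}A_{k-4}\\
&\to A_kA_{k-3}A_{k-4}A_{k-5}A_{k-6}A_{k-7}A_{k-7}A_{k-8}\to Y_k.
\end{align*}
At the end, $X_{12}$ and $Y_{12}$ share their first four trees, and the rest of each has weight $34$. Expanding the rest into trivial trees joins them at a cost independent of $k$.

Since $|X_j|+|Y_j|=16$, the total cost from $A_kA_{k-1}$ to $A_{k-1}A_k$ is $4k+O(1)$. Lemma~\ref{close} gives period at least $\phi^k$, which proves B(2). By repeating words of lengths $2$ and $5$ we can increase the cost by any integer at least $4$. So the number of intervals can be made a power of $2$, and then the example lies in $T$.
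\end{example}

\subsection{Large $n$}
In the example for B(1), multiplying the weight by about $n$ costs about $2n$. To prove B(3) we must halve this cost. We do so by allowing pairs of short words in place of pairs of trees.

Let $\omega(M)$ be the number of primes dividing $M$, and put $\Lambda=\max_{M\le n}4^{\omega(M)}$. By the divisor bound \cite[Theorem 315]{HW}, $\Lambda=n^{o(1)}$. We need the following fact.
\begin{enumerate}
\item[($*$)] Let $1\le M\le n$, and forbid at most one residue class modulo each prime dividing $M$. Then any $\Lambda$ consecutive integers include one which is not forbidden.
\end{enumerate}
Indeed, by inclusion--exclusion, more than $\Lambda2^{-\omega(M)}-2^{\omega(M)}\ge0$ of them are not forbidden.

Fix an integer $\rho\ge1$ and put $K=2(3\Lambda)^\rho+1$, so that $K=n^{o(1)}$. Take $n$ so large that $(\Lambda+1)K^2\le n$. Call a pair $(U,V)$ of nonempty words \emph{good} if the lengths are coprime, the weights are coprime, and $|UV|<K$. Say that it has \emph{cost at most $c$} if, for every word $Z$ with $|ZUV|=K$, a sequence of moves of cost at most $c$ leads from $ZUV$ to $ZVU$. These conditions are symmetric in $U,V$.

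\begin{lemma}\label{round}
Let $(U,V)$ be good, of cost at most $c$, with $3\Lambda|UV|<K$. Then there is a good pair $(U',V')$ of cost at most $c+n+2K$ such that
$$|U'V'|\le3\Lambda|UV|,\qquad\|U'V'\|\ge(n/K)\|UV\|.$$
\end{lemma}

\begin{proof}
Put $M=n-1-|V|$. Since $|U|$ and $|V|$ are coprime, ($*$) provides $1\le k\le\Lambda$ such that $U'=V^kU$ has length coprime to $M$. The pair $(U',V)$ has cost at most $c$, because $ZU'V=ZV^k\,UV$ and $ZVU'=ZV^k\,VU$.

Let $a=\lceil n/|U'|\rceil$, write $(U')^a=WY$ with $|W|=n$, and put $V'=[W]YV$. Since $|Y|<|U'|$, we have
$$|U'V'|\le2|U'|+|V|\le3\Lambda|UV|.$$
The length $|V'|=a|U'|-M$ is coprime to $|U'|$. The weight $\|V'\|=a\|U'\|+\|V\|$ is coprime to $\|U'\|$, and is at least $(n/K)\|UV\|$.

Finally, let $|ZU'V'|=K$. Since $U'$ commutes with $WY$, there are moves
$$ZU'V'\to ZU'WYV=ZWY\,U'V\to Z[W]Y\,U'V,$$
of total cost at most $n+2K$. The last word has length $K$. At a further cost of at most $c$ we reach $Z[W]Y\,VU'=ZV'U'$.
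\end{proof}

\begin{lemma}\label{reset}
Let $(U,V)$ be good, of cost at most $c$. Then there is a good pair $(A,B)$ of single trees, of cost at most $c+24n$, with $\|AB\|\ge\|UV\|$.
\end{lemma}

\begin{proof}
The integer solutions of $x|U|+y|V|=n$ have the form $(x_0+k|V|,\,y_0-k|U|)$. Both entries are positive for $k$ in an open interval of length $n/(|U||V|)>\Lambda+1$. A prime dividing both entries must divide $n$, and it does so for at most one residue class of $k$. By ($*$), there is a solution with $x,y$ positive and coprime.

Starting from $\{U,V\}$, apply substitutions $\{X,Y\}\mapsto\{X,XY\}$, following the path to $x/y$ in the Stern--Brocot tree. We reach a pair $\{U^*,V^*\}$ in which $U^*$ is a product of $x$ copies of $U$ and $y$ copies of $V$, and $|V^*|<|U^*|=n$. By induction on the substitutions, the weights are coprime, and there is a word $P$ such that
$$\{U^*V^*,V^*U^*\}=\{PUV,PVU\}.$$

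Put $A=[U^*]$, $b=n-|V^*|$ and $B=[A^bV^*]$. These trees have coprime weights, and $\|A\|\ge\|UV\|$. Let $|ZAB|=K$. Two expansions take $ZAB$ to $ZA^bU^*V^*$, and two take $ZBA$ to $ZA^bV^*U^*$. The results are $ZA^bP\,UV$ and $ZA^bP\,VU$, in some order, and have length $K+2n-2$. Their common prefix $ZA^bP$ has length at least $2n-1$. Contracting its first $n$ trees twice gives words $Z'UV$ and $Z'VU$ of length $K$, which can be joined at cost at most $c$. We have added eight moves, through words of length at most $3n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem B(3)]
Two trivial trees form a good pair of cost $0$. Given a good pair of single trees, we can apply Lemma~\ref{round} $\rho$ times, by the choice of $K$, and then Lemma~\ref{reset} once. This gives another good pair of single trees. The total weight is multiplied by at least $(n/K)^\rho$, and the cost increases by at most $\gamma=\rho(n+2K)+24n$.

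Let $(A,B)$ be the pair obtained after $i\ge1$ such cycles. Taking $Z=A^{K-2}$, we can apply Lemma~\ref{close} with $U=A^{K-2}B$ and $V=A$. Thus $P_n(i\gamma+1)\ge(n/K)^{\rho i}$, and
$$\liminf_{m\to\infty}\frac{\log P_n(m)}m\ge\frac{\rho\log(n/K)}{\rho(n+2K)+24n}.$$
For fixed $\rho$, the right side is asymptotic to $\frac{\rho}{\rho+24}\cdot\frac{\log n}n$ as $n\to\infty$. Choose $\rho$ with $\rho/(\rho+24)>1-\epsilon$.
\end{proof}

\subsection{Prescribed rotation number}
It remains to prove the upper bound in Theorem C(3).

\begin{lemma}\label{any}
For coprime positive $u,v$ there are words $U,V$ of weights $u,v$ and lengths less than $n$ with the following property. For every word $Z$ with $0\le|Z|<n$, the words $ZUV$ and $ZVU$ are joined by at most $4e(u,v)$ moves, through words of length less than $4n$.
\end{lemma}

\begin{proof}
For $|W|\le2n-2$, let $\overline W$ be $W$ if $|W|<n$, and otherwise the result of contracting the first $n$ trees of $W$. Then $|\overline W|<n$. The property holds for two trivial trees and is symmetric in $U,V$. It passes from $(U,V)$ to $(U,\overline{UV})$ by means of
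$$ZU\,\overline{UV}\to ZUUV\to\overline{ZU}\,UV\to\dots\to\overline{ZU}\,VU\to ZUVU\to Z\,\overline{UV}\,U.\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem C(3)]
Put $\sigma=\sigma(p/q)$ and $L=4\sigma$. If $q\le L$, use the rigid rotation. Otherwise choose $j$ with $q_{j-1}\le L<q_j$, and write
$$x=q_{j-1},\qquad y=q_j,\qquad d=d_{j-1},\qquad d'=d_j.$$
Conjugating by a reflection preserves height, so we may replace $p$ by $-p$. By \eqref{cf} we may therefore assume that $xp\equiv d$ and $yp\equiv-d'$ modulo $q$. Consider the arcs of $\Z/q\Z$
$$I_i=[0,d)+ip\quad(0\le i<y),\qquad J_i=[-d',0)+ip\quad(0\le i<x).$$
Adding $p$ takes the arc $I_{y-1}\cup J_{x-1}$, with its two parts in that order, onto $J_0\cup I_0$. So the union of all the arcs is invariant, and is the whole of $\Z/q\Z$. Their sizes add up to $yd+xd'=q$, so they form a partition.

If $j<\nu$, then $e(d',d-d')=\sigma(d'/d)-2\le\sigma$. Lemma~\ref{any}, with $Z$ empty, gives words $U,V$ of weights $d'$ and $d-d'$, and a sequence of moves
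$$VU=w_0\to\dots\to w_L=UV,$$
where we repeat words if necessary. If $j=\nu$, take $U$ empty and let $V$ and all the $w_i$ be the trivial tree.

Assign the word $U$ to every $J_i$, the word $w_i$ to $I_i$ for $i\le L$, and the word $UV$ to the other $I_i$. Reading these in the order of the arcs gives a cyclic word of weight $q$. Both $I_{y-1}\cup J_{x-1}$ and $J_0\cup I_0$ carry the word $UVU$. Hence the shift by $p$ is a move.

This cyclic word is too long if $y$ is much larger than $L$, so we shorten it. Let $c=\lfloor(y-L)/x\rfloor$, and note that $c\le a_j+1\le L/2$. Since $I_{i+x}$ is the right neighbor of $I_i$, the last $cx$ arcs $I_i$ fit together into the $x$ arcs
$$E_i=I_{y-cx+i}\cup I_{y-(c-1)x+i}\cup\dots\cup I_{y-x+i}\qquad(0\le i<x).$$
Each carries the word $W=(UV)^c$, and $E_i+p=E_{i+1}$ for $i<x-1$. Put $W_0=W$, and obtain $W_{k+1}$ from $W_k$ by contracting as many disjoint subwords of length $n$ as possible. Then $|W_{k+1}|\le|W_k|/n+n-1$, so $|W_k|\le|W|/n^k+n$. Replace the word on $E_i$ by $W_{\min(i,\,x-1-i)}$. The words on $E_0$ and $E_{x-1}$ are unchanged, and the words on consecutive $E_i$ differ by a move. So the shift by $p$ is still a move.

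We now count trees. The $J_i$ contribute at most $nL$. There are fewer than $L+x\le2L$ arcs $I_i$ outside the $E_i$, and they contribute at most $8nL$. The $E_i$ contribute at most $4|W|+nx\le5nL$, since $|W|\le2nc\le nL$. By (b), we have an element with rotation number $p/q$ and height at most $14nL=56n\sigma$.
\end{proof}

\medskip

The diagrams which attain the bound in Theorem A are in general far from those given by Markov partitions. This leaves the following problem open.

\begin{question}\label{rate}
For fixed $n$, does $P_n(m)^{1/m}$ converge, and to what? For $n=2$, Theorem B places all its limit points between $\phi^{1/4}=1.127\ldots$ and $\phi=1.618\ldots$.
\end{question}

The proof of Lemma~\ref{two} uses the fact that neighboring intervals remain neighbors. This fails near the singularities of Calegari's Thompson-like flows on other surfaces.

\begin{question}
For such flows on a surface of fixed genus at least $2$, is the shortest period still $O(r\,\mu_n^N)$, where the train track has $r$ intervals and $2N$ switches of valence $n+1$?
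\end{question}

\end{document}
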